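# When do dualizable objects form a presentable ∞-category?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramzi proved that the dualizable modules over a presentably symmetric monoidal ∞-category, with internal left adjoints as morphisms, form a presentable ∞-category. He conjectured the same for the dualizable objects of any "doubly presentable" symmetric monoidal (∞,2)-category. We give a necessary and sufficient condition for presentability, with an accessibility bound that specializes to Ramzi's. For Stefanich's presentable (∞,2)-categories, we prove the conjecture whenever the global sections functor preserves colimits. This includes presentable categories internal to any ∞-topos. We also show that the conjecture is false in general.

## 1. Introduction

"Category" means ∞-category. We write $\mathrm{Pr}=\mathrm{Pr}^L$, and $\mathrm{Pr}_\kappa$ for the subcategory of $\kappa$-compactly generated categories and functors preserving $\kappa$-compact objects. Throughout, $\kappa$ is an uncountable regular cardinal and "compact" means $\kappa$-compact. For a symmetric monoidal (∞,2)-category $\mathcal P$, let $\mathcal P^{\rm dbl}$ be the category of dualizable objects and internal left adjoints.

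### Previous results

Ramzi [R, Theorem A] proved that $\mathrm{Mod}_{\mathcal V}(\mathrm{Pr})^{\rm dbl}$ is $\kappa$-compactly generated for $\mathcal V\in\mathrm{CAlg}(\mathrm{Pr}_\kappa)$. Efimov gave another proof for $\mathcal V=\mathrm{Sp}$, with an explicit generator [E1], and also treated rigid stable bases [E2]. Abellán and Blom [AB] recently simplified the comonadicity step of Ramzi's proof.

In the "Perspectives" section of [R], Ramzi conjectures that $\mathcal P^{\rm dbl}$ is presentable for every doubly presentable $\mathcal P$, leaving that term undefined. His main example beyond module categories is $\mathrm{Pr}^L_{\mathcal X}$, the presentable categories internal to an ∞-topos $\mathcal X$ [MW]. His theorem covers this example when $\mathcal X$ is 0-localic.

We interpret "doubly presentable" in the sense of Stefanich [Ste] and Aoki [Ao], which includes both of Ramzi's examples. To my knowledge, the conjecture in this form and the case of a general ∞-topos were both open.

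### Definitions

A **Pr-category** is a large category $\mathcal P$ with small colimits and an action of $\mathrm{Pr}$ preserving them in each variable, such that each $-\otimes X:\mathrm{Pr}\to\mathcal P$ has a right adjoint $[X,-]$. It is thus enriched in $\mathrm{Pr}$. We call a morphism $X\to Y$ *compact* if it is a compact object of $[X,Y]$. (This differs from the "compact maps" of [R].)

A **2-ring** is a cocomplete closed symmetric monoidal category $\mathcal P$ with a symmetric monoidal functor $\mathrm{Pr}\to\mathcal P$ that has a right adjoint $\Gamma=[\mathbf 1,-]$. It is **presentable** if its underlying Pr-module is a presentable (∞,2)-category. By the adjoint functor theorem of [Ao], presentable 2-rings are exactly the presentably symmetric monoidal (∞,2)-categories.

An object $G$ **dominates** $X$ if $\mathrm{id}_X$ lies in the essential image of
$$[G,X]\otimes_{[G,G]}[X,G]\longrightarrow[X,X].$$

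A set $\mathcal G$ of objects is **$\kappa$-tame** if the categories $[G,G']$ for $G,G'\in\mathcal G$ are $\kappa$-compactly generated, identities are compact, and composites of compact morphisms are compact. In a 2-ring, it is **multiplicatively $\kappa$-tame** if it also contains $\mathbf 1$, is closed under $\otimes$, and tensor products of its compact morphisms are compact.

### New results

**Theorem A.** *Let $\mathcal P$ be a 2-ring.*

1. *$\mathcal P^{\rm dbl}$ is presentable if and only if some object of $\mathcal P$, not necessarily dualizable, dominates every dualizable object.*
2. *If the coproduct of a multiplicatively $\kappa$-tame set dominates every dualizable object, then $\mathcal P^{\rm dbl}$ is $\kappa$-compactly generated.*

Ramzi's theorem is the case $\mathcal P=\mathrm{Mod}_{\mathcal V}(\mathrm{Pr})$, $\mathcal G=\{\mathcal V\}$ of part 2.

**Theorem B.** *If $\mathcal P$ is a presentable 2-ring and $\Gamma$ preserves small colimits, then $\mathcal P^{\rm dbl}$ is presentable.*

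*This applies to $\mathrm{Pr}^L_{\mathcal X}$ for every ∞-topos $\mathcal X$, and to modules over any commutative algebra in it. If $\mathcal X$ is $\kappa$-compactly generated and $\mathcal X^\kappa$ is closed under finite limits, then $(\mathrm{Pr}^L_{\mathcal X})^{\rm dbl}$ is $\kappa$-compactly generated.*

**Theorem C.** *There is a presentable 2-ring $\mathcal P$ with $\Gamma(\mathbf 1)=\{0<1\}$ such that every complete lattice is isomorphic to $\Gamma(X)$ for some dualizable $X$. Its category $\mathcal P^{\rm dbl}$ is not generated under colimits by any set of objects, and so is not presentable.*

We also remove commutativity from Ramzi's theorem.

**Theorem D.** *For a $\kappa$-tame set in any Pr-category, the objects dominated by its coproduct, with left adjoints as morphisms, form a $\kappa$-compactly generated category. In particular, so do the dualizable right modules over any $A\in\mathrm{Alg}_{\mathbb E_1}(\mathrm{Pr}_\kappa)$.*

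The example in Theorem C is enriched in posets. I do not know whether there is a stable counterexample.

## 2. Formal preliminaries

We use the following known facts.

**(P1)** Limits in $\mathrm{Pr}$ are computed on underlying categories, and colimits as limits along right adjoints [HTT, §5.5.3]. For a colimit with structure functors $\iota_i$, we have $\operatorname{colim}\iota_i\iota_i^R\simeq\mathrm{id}$. The images of a family of functors generate under colimits if and only if the right adjoints are jointly conservative.

**(P2)** The functor $\mathrm{Pr}_\kappa\to\mathrm{Pr}$ preserves colimits, tensor products and $\kappa$-small limits. An object of such a limit is compact exactly when its components are. The functor $C\mapsto C^\kappa$ preserves $\kappa$-filtered colimits. See [R, §2.3] and [Ao, §§2.1, 3.1]. Any set of morphisms of $\mathrm{Pr}$ lies in $\mathrm{Pr}_\lambda$ for all large regular $\lambda$.

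**(P3)** A retract in $\mathrm{Fun}(\Delta^1,\mathrm{Pr})$ of a morphism of $\mathrm{Pr}_\kappa$ lies in $\mathrm{Pr}_\kappa$. For the source and target this is [R, Corollary 2.33]. For the morphism, if $f$ is a retract of $f'$, then $f^R$ is a retract of $r f'^R i$ with $r,i$ colimit-preserving [R, proof of Lemma 1.47]. So $f^R$ preserves $\kappa$-filtered colimits.

**(P4)** Localizations in $\mathrm{Pr}$ are stable under relative tensor products [R, Corollary 1.46]. The proof there does not use commutativity.

Fix a Pr-category $\mathcal P$. "Enriched" means Pr-enriched unless stated otherwise. A coproduct $\coprod X_i$ has projections $p_i$ with $\mathrm{id}\simeq\coprod\iota_ip_i$. It is therefore also a product, and is preserved by enriched functors.

### Adjoints and covers

We use the standard Yoneda criteria for adjoints [R2, §1.1]. A morphism $f$ is a left adjoint if and only if the right adjoints of the functors $f\circ-$ commute with precomposition. Equivalently, the functors $-\circ f$ have left adjoints that commute with postcomposition.

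For any $f:K\to X$, let $r_f:X\to K$ be the value at $\mathrm{id}_X$ of the right adjoint of $[X,K]\to[X,X]$. It comes with a universal map $fr_f\to\mathrm{id}_X$. The next lemma is a variant of an observation of Paré.

**Lemma 2.1.** *Suppose given $f:K\to X$, $r:X\to K$, $\eta:\mathrm{id}\to rf$ and $\epsilon:fr\to\mathrm{id}$, with $\varphi=\epsilon f\circ f\eta$ invertible. Then $f$ is a left adjoint.*

*Proof.* Replacing $\epsilon$ by $\epsilon\circ\varphi^{-1}r$, we may assume $\varphi=\mathrm{id}$. Composing $\eta$ with the map $r\to r_f$ classified by $\epsilon$, we may assume $r=r_f$ with its universal map. The second triangle identity is then an equation between maps into $r_f$. It can be checked after applying $f$ and composing with $\epsilon$, where it follows from the first. ∎

A **cover** of $X$ is a family of left adjoints $u_i:K_i\to X$ such that the functors $u_i^*:[X,Y]\to[K_i,Y]$ are jointly conservative for every $Y$. A class of objects is **saturated** if it contains every object covered by its members. For a class $\mathcal E$, write $\mathcal E^L$ for the category of its members and the left adjoints between them.

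**Lemma 2.2.**

1. *For a cover $(u_i)$, the object $\mathrm{id}_X$ lies in the closure under colimits of the morphisms $ku_i^R$ with $k:K_i\to X$. Hence the functors $u_i^R\circ-$ are jointly conservative.*
2. *For a cover $(u_i)$, a morphism $h:X\to Y$ is a left adjoint if and only if all the $hu_i$ are.*
3. *The structure maps into the colimit of a diagram of left adjoints form a cover.*

*Consequently, if $\mathcal E$ is saturated, then $\mathcal E^L$ has small colimits, computed in $\mathcal P$.*

*Proof.* (1) The functor $u_i^*$ has left adjoint $(u_i^R)^*$. Apply (P1).

(2) Suppose all $hu_i$ are left adjoints, and let $\rho$ be right adjoint to $h\circ-$. Then $u_i^R\rho(b)\simeq(hu_i)^Rb$, which commutes with precomposition. By (1), so does $\rho$.

(3) Let $X=\operatorname{colim}X_i$. In $[X,Y]=\lim[X_i,Y]$, each transition functor $u^*$ has the left adjoint $(u^R)^*$. So the projections have left adjoints [HTT, 5.5.3.18].

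Postcomposition $h_*$ commutes with $(u^R)^*$. Equivalently, the right adjoint of $h_*$ commutes with $u^*$. This property passes to the projections [HA, 4.7.4.18], so $h_*$ commutes with their left adjoints. Hence the structure maps are left adjoints. The projections are jointly conservative. ∎

Let $\theta:\Phi\to\Psi$ be a transformation of enriched functors $\mathcal P^{\rm op}\to\mathrm{Pr}$. A morphism $z:K\to K$ induces an endomorphism of the object $\theta_K$ of $\mathrm{Fun}(\Delta^1,\mathrm{Pr})$. Call $z$ **$\theta$-good** if this endomorphism factors through an object that is an invertible arrow.

**Lemma 2.3.** *Let $(u_i:K_i\to X)$ be a cover such that each unit $\mathrm{id}\to u_i^Ru_i$ factors through a $\theta$-good $z_i$. Then $\theta_X$ is an equivalence. In particular this holds if every $\theta_{K_i}$ is an equivalence.*

*Proof.* Drop the index $i$, and write $az$ for $\Phi(z)(a)$ or $\Psi(z)(a)$. A factorization $\mathrm{id}\xrightarrow{\eta}z\to u^Ru$ gives retractions $\tau:uz\to u$ of $u\eta$ and $\tau':zu^R\to u^R$ of $\eta u^R$.

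For $a\in\Phi(K)$ and $b\in\Phi(X)$, the composite
$$\mathrm{Map}(a,bu)\to\mathrm{Map}(az,buz)\to\mathrm{Map}(a,bu),\qquad g\mapsto b\tau\circ gz\circ a\eta,$$
is the identity. The same holds for $\Psi$, and both maps commute with $\theta$. Since $z$ is good, $\mathrm{Map}(a,bu)\to\mathrm{Map}(\theta a,(\theta b)u)$ is a retract of an equivalence.

By adjunction, $\theta_X$ is an equivalence on $\mathrm{Map}(au^R,b)$. The objects $au_i^R$ generate $\Phi(X)$ under colimits by Lemma 2.2(1). Thus $\theta_X$ is fully faithful, and its image is closed under colimits and retracts.

For $a'\in\Psi(K)$, goodness puts $a'z$ in the image of $\theta_K$. The object $a'u^R$ is a retract of $a'zu^R$, so it lies in the image of $\theta_X$. These objects generate $\Psi(X)$. ∎

In a 2-ring, put $Z^*=\underline{\mathrm{Hom}}(Z,\mathbf 1)$. For fixed $Y$, consider
$$\theta_Z:[\mathbf 1,Y\otimes Z^*]\to[Z,Y].\tag{1}$$
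The object $Z$ is dualizable exactly when this is an equivalence for all $Y$. So *the dualizable objects form a saturated class*.

### Kleisli objects

Let $E=[K,K]$ and $T\in\mathrm{Alg}(E)$. Put $K_T=\mathrm{LMod}_T(E)\otimes_EK$. The free–forgetful adjunction gives a left adjoint $u:K\to K_T$ whose unit is $\mathrm{id}\to T$. By [HA, 4.8.4.1],
$$[K_T,Y]\simeq\mathrm{RMod}_T([K,Y]),$$
and $u^*$ is the forgetful functor. Hence $u$ is a cover.

By [HA, §4.7.1], the space of extensions of $h:K\to Y$ to $K_T$ is
$$\mathrm{Map}_{\mathrm{Alg}(E)}(T,\mathrm{End}(h)),\qquad\text{where }\ \mathrm{Map}_E(e,\mathrm{End}(h))\simeq\mathrm{Map}(he,h).\tag{2}$$
If $h$ is a left adjoint, then $\mathrm{End}(h)=h^Rh$, and every extension is a left adjoint by Lemma 2.2(2).

### Domination

A right module $M$ over $A\in\mathrm{Alg}(\mathrm{Pr})$ is *dualizable* if there are a left module $N$, an object $c\in M\otimes_AN$ and a bimodule map $N\otimes M\to A$ satisfying the triangle identities. In that case $[M,-]\simeq-\otimes_AN$ on $\mathrm{RMod}_A(\mathrm{Pr})$. The next lemma is the usual description of a Cauchy completion; compare [Str].

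**Lemma 2.4.** *Let $A=[G,G]$. The following are equivalent.*

- *(a) $G$ dominates $X$.*
- *(b) For all enriched $F:\mathcal P\to\mathrm{Pr}$ and $\Phi:\mathcal P^{\rm op}\to\mathrm{Pr}$, the maps $[G,X]\otimes_AF(G)\to F(X)$ and $\Phi(G)\otimes_A[X,G]\to\Phi(X)$ are equivalences.*
- *(c) $X\simeq M\otimes_AG$ for a dualizable right $A$-module $M$.*

*Moreover, $-\otimes_AG$ is an enriched equivalence from dualizable modules to objects dominated by $G$.*

*Proof.* Assume (a), and let $c$ lift $\mathrm{id}_X$. The first map in (b) has the inverse
$$F(X)\xrightarrow{c}[G,X]\otimes_A[X,G]\otimes F(X)\to[G,X]\otimes_AF(G),$$
because both composites are the action of the image of $c$. The second map is treated dually.

The same formula, with values in $\mathcal P$, gives $[G,X]\otimes_AG\simeq X$. Also $c$ and composition make $[X,G]$ dual to $[G,X]$. So (a) implies (b) and (c). Taking $F=[X,-]$ shows that (b) implies (a).

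If $M$ has dual $N$, then $[Z,M\otimes_AG]\simeq M\otimes_A[Z,G]$, since both sides are $\mathrm{Fun}^L_A(N,[Z,G])$. Taking $Z=G$ shows that the unit of $-\otimes_AG\dashv[G,-]$ is invertible at $M$, which gives full faithfulness. Taking $Z=M\otimes_AG$ then gives (a). ∎

Thus $G$ dominates $Z$ exactly when
$$\theta_Z:[G,Y]\otimes_A[Z,G]\to[Z,Y]\tag{3}$$
is an equivalence for all $Y$. By Lemma 2.3, *the objects dominated by $G$ form a saturated class*. This class contains every retract $G'$ of $G$. By (b), it then contains every object dominated by $G'$.

**Lemma 2.5.** *For either (1) or (3), suppose $z:K\to K$ is in the image of that map with $Y=Z=K$. Then $z$ is $\theta$-good for every $Y$.*

*Proof.* Consider (3). By the enriched Yoneda lemma, $z^*:[K,-]\to[K,-]$ factors through $F_0=[G,-]\otimes_A[K,G]$. The assembly map $[G,Y]\otimes_AF(G)\to F(Y)$ is natural in the enriched functor $F$. It is $\theta_K$ for $F=[K,-]$, and it is invertible for $F=F_0$.

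For (1), argue in the same way with $\mathcal P$-enriched functors. The map $z^*$ on $\underline{\mathrm{Hom}}(K,-)$ factors through $-\otimes K^*$, whose assembly map $Y\otimes F(\mathbf 1)\to F(Y)$ is invertible. Then apply $\Gamma$. ∎

Call $X$ **atomic** if $[X,-]$ preserves small colimits. It then preserves tensors too, because every presentable category is a pushout of presheaf categories, which are dualizable.

Suppose a set of atomic objects jointly detects equivalences, and let $G$ be their coproduct. Then $-\otimes_AG\dashv[G,-]$ has an invertible unit and a conservative right adjoint. Hence
$$\mathcal P\simeq\mathrm{RMod}_A(\mathrm{Pr}).\tag{4}$$
This is a presentable (∞,2)-category, since it is the base change of $\mathrm{RMod}_A(\mathrm{Pr}_\lambda)$ for large $\lambda$.

## 3. Approximation by small objects

Let $\mathcal G$ be a $\kappa$-tame set in a Pr-category. Put
$$\mathbf G=\coprod_{G\in\mathcal G}G,\qquad A=[\mathbf G,\mathbf G],\qquad\mathcal M=\mathrm{RMod}_A(\mathrm{Pr}).$$
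By Lemma 2.4 we may identify $\mathcal G$ with a set of summands of $A\in\mathcal M$. These are atomic and jointly detect equivalences. In this section we work in $\mathcal M$.

Call $M$ **tame** if each $[G,M]$ is $\kappa$-compactly generated and precomposition with compact morphisms of $\mathcal G$ preserves compact objects. A morphism $f$ between tame objects is **tame** if each $[G,f]$ preserves compact objects. Left adjoints between tame objects are tame. Let $\mathcal C_\kappa$ be the category of tame objects and tame morphisms, and call its compact objects **small**.

**Lemma 3.1.**

1. *$\mathcal C_\kappa$ is $\kappa$-compactly generated, its colimits are computed in $\mathcal M$, and each $G\in\mathcal G$ is small.*
2. *If $K$ is small and $M$ is tame, then $[K,M]$ is $\kappa$-compactly generated, and its compact objects are the tame morphisms. The functor $[K,-]^\kappa$ on $\mathcal C_\kappa$ preserves $\kappa$-filtered colimits.*

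*Proof.* Each $G$ is atomic. So by (P2), the colimit in $\mathcal M$ of a diagram in $\mathcal C_\kappa$ is tame, and a morphism from it to a tame object is tame exactly when its restrictions are.

The tame object $\mathrm{PSh}(\Delta^n)\otimes G$ corepresents $M\mapsto\mathrm{Map}(\Delta^n,[G,M]^\kappa)$. These functors have small values, preserve $\kappa$-filtered colimits and are jointly conservative. This proves (1). It also shows that these objects generate the small objects under $\kappa$-small colimits.

Statement (2) holds for these generators. It passes to $\kappa$-small colimits by (P2), and because $\kappa$-small limits of small categories commute with $\kappa$-filtered colimits. ∎

Let $M=\operatorname{colim}M_j$ be a $\kappa$-directed colimit in $\mathcal C_\kappa$, with transition maps $u_{jk}$ and structure maps $f_j$. For $K$ small and $a,b\in[K,M_j]$ with $a$ compact, we have
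$$\mathrm{Map}(f_ja,f_jb)\simeq\operatorname*{colim}_{k\ge j}\mathrm{Map}(u_{jk}a,u_{jk}b).\tag{5}$$
Indeed, Lemma 3.1 gives this for compact $b$, and both sides preserve $\kappa$-filtered colimits in $b$.

The next lemma adapts Ramzi's argument for his cardinal bound.

**Lemma 3.2.** *Every dualizable module $M$ is tame.*

*Proof.* Choose $\lambda\ge\kappa$ with $M\in\mathcal C_\lambda$. The inclusion $\mathcal C_\kappa\to\mathcal C_\lambda$ preserves colimits, so it has a right adjoint. Let $p:M'\to M$ be the counit.

Mapping out of $\mathrm{PSh}(\Delta^n)\otimes G$ shows that $[G,M']^\kappa\simeq[G,M]^\lambda$. Hence $[G,p]$ is the canonical functor $\mathrm{Ind}_\kappa([G,M]^\lambda)\to[G,M]$. This is a localization, because its right adjoint is the restricted Yoneda embedding.

The underlying functor of $p$ is $\prod_G[G,p]$, so it is a localization too. By (P4), so is $[M,p]=p\otimes_AN$, where $N$ is the dual of $M$. Thus $p$ has a section, and (P3) shows that $M$ is tame. ∎

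**Lemma 3.3.** *Let $K$ be small and $E=[K,K]$.*

1. *If $T$ is compact in $\mathrm{Alg}(E)$, then $K_T$ is small.*
2. *Let $f:K\to X$ be a left adjoint whose unit factors through a compact $z\in E$. Then $f$ is a composite of left adjoints $K\xrightarrow{u}K_T\to X$, where $K_T$ is small and the unit of $u$ factors through $z$.*

*Proof.* (1) The functor $[G,u]$ has a conservative, colimit-preserving right adjoint. So the objects $ux$ with $x\in[G,K]^\kappa$ are compact and generate $[G,K_T]$. It follows that $K_T$ is tame, and that a morphism from it to a tame object is tame exactly when its restriction to $K$ is.

The fibres of $\mathrm{Map}_{\mathcal C_\kappa}(K_T,M)\to\mathrm{Map}_{\mathcal C_\kappa}(K,M)$ are therefore given by (2). Testing on compact $e\in E$ and using (5), we see that $h\mapsto\mathrm{End}(h)$ preserves $\kappa$-filtered colimits in $(\mathcal C_\kappa)_{K/}$. Hence $K_T$ is small.

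(2) The category $\mathrm{Alg}(E)$ is $\kappa$-compactly generated, and its filtered colimits are computed in $E$. Write $f^Rf$ as a $\kappa$-filtered colimit of compact algebras. Since $\mathrm{id}_K$ and $z$ are compact, the map $z\to f^Rf$ factors, under $\mathrm{id}_K$, through one such algebra $T$. Now apply (1) and formula (2). ∎

The next proof is a countable ladder argument of the kind used in [R, §2.3]. Here it is applied to the unit of an adjunction.

**Proposition 3.4.** *Every dualizable module $X$ has a cover by small objects.*

*Proof.* Write $X=\operatorname{colim}_{j\in J}K_j$ in $\mathcal C_\kappa$, with $J$ a $\kappa$-directed poset and each $K_j$ small. Denote the transition maps by $u_{ij}$ and the structure maps by $f_j$. It suffices to factor any given $f_{j_0}$ through a left adjoint with small source.

Put $r_j=r_{f_j}$, with universal map $\epsilon_j:f_jr_j\to\mathrm{id}_X$. There are canonical maps $u_{jk}r_j\to r_k$. Since $X$ is atomic, $[X,X]=\operatorname{colim}[X,K_j]$, so (P1) gives
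$$\mathrm{id}_X\simeq\operatorname{colim}f_jr_j.\tag{6}$$

For $i\le j$, set $S(i,j)=\pi_0\mathrm{Map}(u_{ij},r_jf_i)$. This is contravariant in $i$ and covariant in $j$. Since $f_i$ is compact, (6) and (5) give
$$\pi_0\mathrm{Map}(f_i,f_i)\cong\operatorname*{colim}_{i\le j\le k}\pi_0\mathrm{Map}(u_{ik},u_{jk}r_jf_i)\cong\operatorname*{colim}_{j\ge i}S(i,j).$$
The second bijection holds because the pairs with $j=k$ are cofinal. Under these bijections, $\eta\in S(i,j)$ corresponds to $\epsilon_jf_i\circ f_j\eta$.

Inductively choose $j_0\le j_1\le\cdots$ and elements $\eta_n\in S(j_n,j_{n+1})$ corresponding to the identity of $f_{j_n}$. The images of $\eta_n$ and $\eta_{n+1}$ in $S(j_n,j_{n+2})$ both correspond to that identity. Enlarging $j_{n+2}$ when it is chosen, we may arrange that they are equal.

The object $K=\operatorname{colim}_nK_{j_n}$ is small because $\kappa>\omega$. Let $\iota_n:K_{j_n}\to K$ and $f:K\to X$ be the canonical maps. The $\eta_n$ induce maps $\iota_n\to r_ff\iota_n$, compatible up to homotopy. For any tower of spaces, $\pi_0\lim\to\lim\pi_0$ is surjective. So these maps come from some $\eta:\mathrm{id}_K\to r_ff$.

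The composite $f\to fr_ff\to f$ restricts to the identity on each $K_{j_n}$, and is therefore invertible. By Lemma 2.1, $f$ is a left adjoint. ∎

These small objects need not be dualizable. We will correct that with Lemma 3.3, and then apply the following criterion.

**Proposition 3.5.** *Let $\mathcal E$ be a saturated class of dualizable modules. Suppose that every left adjoint $K\to X$, with $K$ small and $X\in\mathcal E$, factors through a left adjoint $K'\to X$ with $K'$ small and in $\mathcal E$. Then $\mathcal E^L$ is $\kappa$-compactly generated, and its compact objects are its small members.*

*Proof.* Let $\mathcal S\subset\mathcal E^L$ consist of the small members. It is essentially small and closed under $\kappa$-small colimits. We show that $\mathrm{Ind}_\kappa(\mathcal S)\to\mathcal E^L$ is an equivalence.

*Full faithfulness.* Let $Y\in\mathcal S$, and let $X$ be the colimit of a $\kappa$-directed diagram $(X_j,u_{ij})$ in $\mathcal S$, with structure maps $\iota_j$. Left adjoints form unions of components in the mapping spaces of $\mathcal C_\kappa$, where $Y$ is compact. So it suffices to show the following: if $a:Y\to X_i$ is tame and $f=\iota_ia$ is a left adjoint, then some $u_{ij}a$ is a left adjoint.

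Write $f^R\iota_i$ as a $\kappa$-filtered colimit of compact objects of $[X_i,Y]$. Since $\mathrm{id}_Y$ is compact, the unit of $f$ lifts to $\eta_0:\mathrm{id}_Y\to ga$ for some compact $g\to f^R\iota_i$. The adjoint map $\gamma:fg\to\iota_i$ satisfies $\gamma a\circ f\eta_0=\mathrm{id}_f$.

By Lemma 3.1(2), both $\gamma$ and this equation descend to some stage $j$. Writing $u=u_{ij}$, we obtain $\gamma':uag\to u$ with $\gamma'a\circ ua\eta_0=\mathrm{id}$. Lemma 2.1 now applies to $ua$, with $r=gu^R$ and the maps
$$\mathrm{id}\xrightarrow{\eta_0}ga\to gu^Rua,\qquad uagu^R\xrightarrow{\gamma'u^R}uu^R\to\mathrm{id}.$$

*Essential surjectivity.* Let $X\in\mathcal E$. The presheaf $\mathrm{Map}_{\mathcal E^L}(-,X)$ on $\mathcal S$ has small values and preserves $\kappa$-small limits, so it is an ind-object. Its colimit gives a left adjoint $f:X'\to X$ that is an equivalence on $\mathrm{Map}_{\mathcal E^L}(Y,-)$ for all $Y\in\mathcal S$. Let $\eta$ and $\epsilon$ be the unit and counit of $f$.

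Take a left adjoint $h:Y\to X'$ with $Y\in\mathcal S$, and a compact algebra $T$ in $[Y,Y]$. Then $Y_T\in\mathcal S$. Comparing the extensions of $h$ and of $fh$ to $Y_T$, formula (2) gives
$$\mathrm{Map}_{\rm Alg}(T,h^Rh)\simeq\mathrm{Map}_{\rm Alg}(T,h^Rf^Rfh).$$
Hence $h^R\eta h$ is invertible. Applying this to a coproduct shows that $h_1^R\eta h_2$ is invertible for any two such maps $h_1,h_2$. These maps cover $X'$, so $\eta$ is invertible by Lemma 2.2(1).

It follows that $\epsilon f$ is invertible. By Proposition 3.4 and the hypothesis, $X$ has a cover by members of $\mathcal S$. Every map in this cover factors through $f$, so $\epsilon$ is invertible. ∎

Call an enriched functor to $\mathrm{Pr}$, of either variance, **tame** if it sends the objects of $\mathcal G$ and the compact morphisms between them into $\mathrm{Pr}_\kappa$. This definition and the next lemma apply both in $\mathcal M$ and in the original Pr-category.

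**Lemma 3.6.** *Let $\Phi$ be contravariant and $F$ covariant, both tame. The objects $a\otimes b$, with $G\in\mathcal G$, $a\in\Phi(G)^\kappa$ and $b\in F(G)^\kappa$, are compact in $\Phi(\mathbf G)\otimes_AF(\mathbf G)$ and generate it under colimits.*

*Proof.* Compute the tensor product by the semisimplicial bar construction. Its terms are coproducts of tensor products of categories $\Phi(G)$, $[G,G']$ and $F(G')$. By tameness, its face maps lie in $\mathrm{Pr}_\kappa$. Apply (P2), noting that pure tensors from different summands of $\mathbf G$ become initial. ∎

**Proof of Theorem D.** By Lemma 2.4, it suffices to check the hypothesis of Proposition 3.5 for the class of all dualizable modules.

Let $f:K\to X$ be a left adjoint with $K$ small and $X$ dualizable. Since $\mathrm{id}_X$ comes from $X\otimes_A[X,A]$, the morphism $f^Rf$ is in the image of
$$K\otimes_A[K,A]\to[K,K].$$
This functor lies in $\mathrm{Pr}_\kappa$ by Lemmas 3.6 and 3.1(2). As $\mathrm{id}_K$ is compact, the unit of $f$ factors through a compact $z$ in its image.

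Lemma 3.3 factors $f$ through a small object $K_T$. By Lemmas 2.5 and 2.3, applied to (3) with $G=A$, the module $K_T$ is dualizable. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A(2).** Let $\mathcal G$ be the given set, and keep the notation of §3. Identify dualizable modules with the objects of $\mathcal P$ dominated by $\mathbf G$.

Let $\mathcal E$ consist of the dualizable modules that are also dualizable as objects of $\mathcal P$. By hypothesis, $\mathcal E^L\simeq\mathcal P^{\rm dbl}$. The functor $-\otimes_A\mathbf G$ preserves covers, by adjunction, so $\mathcal E$ is saturated. We check the hypothesis of Proposition 3.5.

Let $f:K\to X$ be a left adjoint with $K$ small and $X\in\mathcal E$. By the proof of Theorem D, we may assume that $K$ is a dualizable module, and so regard it as an object of $\mathcal P$. For $c:\mathbf 1\to K\otimes K'$ and $e:K'\otimes K\to\mathbf 1$, put
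$$\langle c,e\rangle=(1\otimes e)(c\otimes1):K\to K.$$
This expression preserves colimits in each of $c$ and $e$. It lies in the image of $[\mathbf 1,K\otimes K^*]$.

*Step 1: reduction to small $K'$.* The dual $X^\vee$ is dominated by $\mathbf G$. By the proof of Theorem D, it is a $\kappa$-filtered colimit of small dualizable modules $K'_j$, with left adjoint structure maps $h_j$. As in (6), $\mathrm{id}_{X^\vee}\simeq\operatorname{colim}h_jh_j^R$. Therefore
$$f^Rf\simeq\operatorname*{colim}_j\big\langle(f^R\otimes h_j^R)\,\mathrm{coev},\ \mathrm{ev}\,(h_j\otimes f)\big\rangle.$$
So the unit of $f$ factors through some $\langle c,e\rangle$ with $K'$ a small dualizable module.

*Step 2: reduction to compact $c$ and $e$.* For $G'\in\mathcal G$, the functor $[\mathbf 1,-\otimes G']$ is tame. By Lemmas 2.4(b) and 3.6, the category $[\mathbf 1,K\otimes G']$ has compact generators $(x\otimes1)c_0$, where $x:G\to K$ and $c_0:\mathbf 1\to G\otimes G'$ are compact.

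This description shows that $[\mathbf 1,K\otimes-]$ is tame. Applying the same lemmas again, $[\mathbf 1,K\otimes K']$ has compact generators $(x\otimes x')c_0$, with $x':G'\to K'$ also compact.

The contravariant argument shows that $[K'\otimes K,\mathbf 1]$ has compact generators $e_0(y'\otimes y)$. Here $y:K\to H$, $y':K'\to H'$ and $e_0:H'\otimes H\to\mathbf 1$ are compact, and $H,H'\in\mathcal G$.

Both categories are thus $\kappa$-compactly generated. Hence the unit of $f$ factors through some $z=\langle c,e\rangle$ with $c$ and $e$ compact.

*Step 3: $z$ is compact.* It suffices to check this on the generators above. For these,
$$z=x\circ(1\otimes e_0)\circ(1\otimes y'x'\otimes1)\circ(c_0\otimes1)\circ y.$$
Each factor is a compact morphism between small objects, so $z$ is compact by Lemma 3.1(2).

Lemma 3.3 now factors $f$ through a small object $K_T$. This is a dualizable module because $K$ covers it. It is dualizable in $\mathcal P$ by Lemmas 2.5 and 2.3, applied to (1). So Proposition 3.5 applies. ∎

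**Proof of Theorem A(1).** Suppose $G$ dominates all dualizable objects. Then so does $\coprod_{n\ge0}G^{\otimes n}$. The set $\{G^{\otimes n}\}_{n\geq0}$ is multiplicatively $\kappa$-tame for large $\kappa$, so part 2 applies.

Conversely, suppose only that a set of objects generates $\mathcal P^{\rm dbl}$ under colimits, and let $G$ be their coproduct. These colimits are computed in $\mathcal P$ by Lemma 2.2. The objects dominated by $G$ form a saturated class containing the generators. So $G$ dominates every dualizable object. ∎

**Proof of Theorem B.** We first find an algebra $A$ in $\mathrm{Pr}$ and a left $A$-module $G$ in $\mathcal P$ such that every object of $\mathcal P$ has the form $M\otimes_AG$.

By [Ao], we have $\mathcal P=\operatorname{colim}_\lambda\mathcal P_\lambda$, where $\mathcal P_\lambda=\mathrm{Pr}_\lambda\otimes_{\mathrm{Pr}_\kappa}\mathcal P_\kappa$ for some $\kappa$ and some presentable $\mathrm{Pr}_\kappa$-module $\mathcal P_\kappa$. By [R, Corollary 1.7], $\mathcal P_\kappa$ is a localization of a module $\mathcal Q$ generated by a set of $\mathrm{Pr}_\kappa$-atomic objects.

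Choose a regular $\lambda\geq\kappa$ larger than the size of this set. In $\mathrm{Pr}_\lambda$, the $\lambda$-small coproducts are products. So the coproduct of the generators is a single atomic generator of $\mathrm{Pr}_\lambda\otimes_{\mathrm{Pr}_\kappa}\mathcal Q$. This category is therefore $\mathrm{RMod}_A(\mathrm{Pr}_\lambda)$ for some $A$ [HA, 4.8.5.8].

By (P4), the functors $\mathrm{RMod}_A(\mathrm{Pr}_\mu)\to\mathcal P_\mu$ are essentially surjective for all regular $\mu\ge\lambda$. They have the form $-\otimes_AG$ [HA, 4.8.4.1], as required.

Now let $X=M\otimes_AG$ be dualizable. Since $[X,-]=\Gamma(X^\vee\otimes-)$, the object $X$ is atomic. So $M\otimes_A[X,G]\to[X,X]$ is an equivalence. It factors through $[G,X]\otimes_{[G,G]}[X,G]$. Thus $G$ dominates $X$, and Theorem A applies.

For the application, we recall the following from [MW].

- $\mathrm{Pr}^L_{\mathcal X}$ is complete, cocomplete and closed symmetric monoidal. Its global sections functor has a symmetric monoidal left adjoint.
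- Its colimits are computed as sectionwise limits along right adjoints.
- Internal presheaf categories are free cocompletions, and their formation takes products to tensor products.

For $U\in\mathcal X$, let $G_U$ be the internal presheaf category on $U$. Then $[G_U,\mathsf C]=\mathsf C(U)$, so $G_U$ is atomic. In particular $\mathbf 1=G_*$ is atomic. As $U$ ranges over a set of generators of $\mathcal X$, the $G_U$ jointly detect equivalences. By (4), $\mathrm{Pr}^L_{\mathcal X}$ is a presentable 2-ring, and $\Gamma$ preserves colimits. For modules over a commutative algebra $R$, use the objects $R\otimes G_U$.

Finally, $G_U\otimes G_V=G_{U\times V}$ and $[G_U,G_V]=\mathcal X_{/U\times V}$. Identities are diagonals, composition is composition of spans, and tensor product is product of spans. Under the stated hypothesis on $\kappa$, the set $\{G_U:U\in\mathcal X^\kappa\}$ is therefore multiplicatively $\kappa$-tame. By (4), every object has the form $M\otimes_AG$ with $G$ the coproduct of this set. As above, $G$ dominates every dualizable object, so Theorem A(2) applies. ∎

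## 5. The counterexample

Let $\mathrm{Sup}\subset\mathrm{Pr}$ be the ordinary category of complete lattices and join-preserving maps. It is the category of modules over the idempotent algebra $\mathbf 2=\{0<1\}$ [HA, §4.8.2]. So it is closed under colimits, and the reflection onto it is symmetric monoidal.

We use three standard facts [JT]. Free objects of $\mathrm{Sup}$ (power sets) are dualizable. Every object is a coequalizer of free ones. Finally, $M^*=\mathrm{Sup}(M,\mathbf 2)\cong M^{\rm op}$.

Let $B$ be the path algebra in $\mathrm{Sup}$ of the quiver $\bullet\rightrightarrows\bullet$. It is free on four paths, hence finite. A left $B$-module is a diagram $m_1\rightrightarrows m_0$, with underlying lattice $m_0\oplus m_1$.

We will build a 2-ring in which each $B$-module with free underlying lattice gives a dualizable object, while its two structure maps remain arbitrary.

### Step 1: a decorated Brauer category

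The Brauer category with loop value 1 has finite sets as objects. A morphism $I\to J$ is a perfect matching of $I\sqcup J$. Composition joins paths and discards closed loops, and tensor product is disjoint union.

Define an essentially small Sup-enriched category $\mathcal D$ as follows. An object $(I,M)$ consists of a finite set $I$, a finite $M\in\mathrm{Sup}$, and endomorphisms $t_i^b$ of $M$ for $i\in I$ and $b\in B$. No axioms are imposed on these endomorphisms.

Given objects $(I,M)$ and $(J,N)$ and a map $f:M\to N$ in $\mathrm{Sup}$, put
$$f_i^b=ft_i^b\quad(i\in I),\qquad f_j^b=t_j^bf\quad(j\in J).$$
For a matching $\sigma:I\to J$, say that $f$ has *type $\sigma$* if $f_v^b=f_w^b$ for all $b\in B$ and all pairs $\{v,w\}\in\sigma$. The maps of type $\sigma$ form a set $H_\sigma$ closed under joins. Put
$$\mathcal D\big((I,M),(J,N)\big)=\prod_\sigma H_\sigma.$$

If $f$ has type $\sigma:I\to J$ and $g$ has type $\tau:J\to L$, then $gf$ has type $\tau\sigma$. To see this, label a vertex $v$ by $gft_v^b$, $gt_v^bf$ or $t_v^bgf$, according as it lies in $I$, $J$ or $L$. The two ends of any edge of $\sigma$ or $\tau$ have equal labels. Hence so do the two ends of any path.

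We can therefore define composition by $(gf)_\rho=\bigvee_{\tau\sigma=\rho}g_\tau f_\sigma$. Define
$$(I,M)\otimes(J,N)=(I\sqcup J,M\otimes N),$$
with operators $t_i^b\otimes1$ and $1\otimes t_j^b$. The tensor product of maps of types $\sigma$ and $\tau$ has type $\sigma\sqcup\tau$. This makes $\mathcal D$ symmetric monoidal, with all coherences inherited from $\mathrm{Sup}$ and the Brauer category.

The unit $(\varnothing,\mathbf 2)$ has endomorphism lattice $\mathbf 2$. Below, a "morphism of type $\sigma$" is one whose other components are zero.

Let $\widehat{\mathcal D}$ be the category of Sup-enriched presheaves on $\mathcal D$, with Day convolution. It is a 2-ring via $\mathrm{Pr}\to\mathrm{Sup}\to\widehat{\mathcal D}$. The representables are atomic and jointly detect equivalences, so $\widehat{\mathcal D}$ is presentable by (4).

### Step 2: imposing a tensor product relation

Consider three objects of $\mathcal D$:

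- $P=(\{*\},B)$, where $t^b$ is left multiplication by $b$;
- $Q=(\{*\},B)$, where $t^b$ is right multiplication by $b$;
- $W=(\{1,2\},B)$, with left multiplication at $1$ and right multiplication at $2$.

Right multiplications, taken with identity type, make $P$ a right $B$-module in $\widehat{\mathcal D}$. Similarly $Q$ is a left $B$-module. Multiplication gives a balanced morphism $P\otimes Q\to W$ of identity type, and hence a morphism
$$s:P\otimes_BQ\to W$$
in $\widehat{\mathcal D}$. Put $S=\{D\otimes s:D\in\mathcal D\}$. Let $\mathcal P\subset\widehat{\mathcal D}$ consist of the objects $Z$ such that $[-,Z]$ inverts $S$.

**Lemma 5.1.** *$\mathcal P$ contains $\mathcal D$. It is a presentable 2-ring, and the inclusion $\mathcal P\subset\widehat{\mathcal D}$ has a symmetric monoidal left adjoint.*

*Proof.* Let $D,D'\in\mathcal D$ have lattices $M,M'$. Precomposition with a morphism of identity type acts separately on each $H_\sigma$. A $B$-balanced map $M\otimes B\otimes B\to M'$ factors uniquely through $M\otimes B$. Multiplication $B\otimes B\to B$ is surjective and intertwines the operators of $P\otimes Q$ and $W$. So the original map has type $\sigma$ exactly when its factorization does. Thus $[D\otimes s,D']$ is an isomorphism, and $\mathcal D\subset\mathcal P$.

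To construct the reflection, apply §3 to $\widehat{\mathcal D}$ with $\mathcal G=\mathcal D$. The hom lattices of $\mathcal D$ are finite, so all its morphisms are compact. The sources and targets of $S$ are finite colimits of representables, hence small.

Given $Y\in\widehat{\mathcal D}$, choose $\lambda$ with $Y\in\mathcal C_\lambda$. Let $Y\to Y'$ be its localization in the presentable category $\mathcal C_\lambda$ at the maps $\mathrm{PSh}(\Delta^n)\otimes s'$ for $s'\in S$. By Lemma 3.1(2), the functor $[s',Y']$ lies in $\mathrm{Pr}_\lambda$ and is an equivalence on $\lambda$-compact objects. So $Y'\in\mathcal P$.

Every colimit-preserving functor on $\widehat{\mathcal D}$ that inverts these maps also inverts $Y\to Y'$ [HTT, 5.5.4.15]. Applying this to $\mathrm{Map}(-,Z)$ with $Z\in\mathcal P$ shows that $Y\to Y'$ is a reflection.

Since $S$ is stable under tensoring with representables, $\mathcal P$ is stable under $\underline{\mathrm{Hom}}(D,-)$ for $D\in\mathcal D$. Taking weighted limits, it is stable under $\underline{\mathrm{Hom}}(Y,-)$ for all $Y$. By Day's reflection theorem [D], $\mathcal P$ is closed symmetric monoidal and the reflection is symmetric monoidal. So $\mathcal P$ is a 2-ring.

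Finally, a colimit-preserving Pr-linear functor on $\widehat{\mathcal D}$ inverts all the reflections $Y\to Y'$ exactly when it inverts $S$. Hence $\mathcal P$ is the pushout of cocomplete Pr-modules
$$\widehat{\mathcal D}\longleftarrow\coprod_S\mathrm{Fun}(\Delta^1,\mathrm{Pr})\longrightarrow\coprod_S\mathrm{Pr},$$
where $\mathrm{Fun}(\Delta^1,\mathrm{Pr})$ is the free module on an arrow and the right-hand map inverts the universal arrows. Presentable (∞,2)-categories are closed under small colimits of Pr-modules [Ste; Ao, §2.3]. So $\mathcal P$ is presentable. ∎

### Step 3: many dualizable objects

From now on, colimits and tensor products are taken in $\mathcal P$. Thus $W=P\otimes_BQ$. Since $B$ is free of finite rank, we also have $B\otimes\mathbf 1=(\varnothing,B)$. Define
$$c:\mathbf 1\to W,\quad1\mapsto1,\qquad\qquad e:Q\otimes P\to B\otimes\mathbf 1,\quad q\otimes p\mapsto qp.$$
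Each has the type of the unique matching on two points, because $b\cdot1=1\cdot b$ and $(qb)p=q(bp)$. Moreover, $e$ is a map of $B$-bimodules.

These maps satisfy the triangle identities. Consider first
$$P\xrightarrow{c\otimes1}W\otimes P=P\otimes_BQ\otimes P\xrightarrow{1\otimes e}P.$$
The first arrow is $p\mapsto1\otimes p$. Its type joins the first two points of $W\otimes P$, and joins the input to the third. The second arrow is determined by its restriction to $P\otimes Q\otimes P$. It is therefore multiplication, with the type that joins the last two points and joins the first to the output.

The composite is the identity map, with identity type. The triangle identity for $Q$ is the mirror image of this one.

Now let $m$ be a left $B$-module, of any size, whose underlying lattice is free. Its duality in $\mathrm{Sup}$ gives a bimodule map $B\to m\otimes m^*$ and a map $m^*\otimes_Bm\to\mathbf 2$, which satisfy the triangle identities. Compose these two adjunctions in the bicategory of algebras and bimodules in $\mathcal P$. We find that
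$$X_m=P\otimes_Bm$$
is dualizable, with dual $m^*\otimes_BQ$.

**Proof of Theorem C.** Let $n$ be the $B$-module $\mathbf 2\rightrightarrows\mathbf 2$ with both maps the identity. Let $N=(\{*\},n)\in\mathcal D$, with $t^b$ the action of $b$. This object is dualizable. Its dual is $(\{*\},n^*)$ with the transposed operators, since the usual evaluation and coevaluation have the required types.

There is only one matching on two points, so $[P,N]=\mathrm{Hom}_B(B,n)=n$ as left $B$-modules.

Given a complete lattice $\Lambda$, choose a diagram $m=(m_1\rightrightarrows m_0)$ of free objects of $\mathrm{Sup}$ with coequalizer $\Lambda^{\rm op}$. Then $X_m^\vee\otimes N$ is dualizable, and
$$\Gamma(X_m^\vee\otimes N)=[P\otimes_Bm,N]=\mathrm{Hom}_B(m,n)=\mathrm{Sup}(\Lambda^{\rm op},\mathbf 2)\cong\Lambda.$$
Also $\Gamma(\mathbf 1)=\mathbf 2$, because $\mathcal D\subset\mathcal P$.

Suppose that a set of objects generated $\mathcal P^{\rm dbl}$ under colimits. By the proof of Theorem A(1), some $G$ would dominate every dualizable object. Choose $\kappa$ such that $\{\mathbf 1,G\}$ is $\kappa$-tame. By Lemmas 2.4 and 3.2, $\Gamma(X)$ would be $\kappa$-compactly generated for every dualizable $X$. Hence every complete lattice would be $\kappa$-compactly generated.

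This is false. Adjoin to the chain $\{\xi:\xi\le\kappa\}$ an element $a$ lying between $0$ and $\kappa$ and incomparable with all other elements. In the resulting complete lattice, $a\le\sup_{\xi<\kappa}\xi$, but $a\not\le\xi$ for every $\xi<\kappa$. So $a$ is not $\kappa$-compact. Since $a$ is an atom, it is not a join of $\kappa$-compact elements either. ∎
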